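\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Zm}{{\mathbb Z}}
\newcommand{\Nm}{{\mathbb N}}
\newcommand{\Em}{{\mathbb E}}
\newcommand{\Pm}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\overline{\operatorname{dens}}\,}

\begin{document}
\title{Spreading in a random medium with a degenerate\\ and unbounded reaction rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ignition reaction-diffusion equations whose reaction rate is a non-negative stationary ergodic field, with no uniform upper or lower bound. In one dimension, deterministic spreading speeds always exist. They are comparable to the reciprocal of the mean of an explicit local length, with constants independent of the medium. In every higher dimension, under a mild condition at the ignition temperature, solutions have a deterministic convex limit shape if the corresponding length has a finite mean. A counterexample shows that no weaker moment condition suffices.
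\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq0}
w_t=\Delta w+g(x,\omega)f_0(w),\qquad x\in\Rm^d .
\end{equation}
The nonlinearity $f_0$ is Lipschitz, positive on an interval $(\theta_0,1)$ with $0<\theta_0<1$, and zero elsewhere. The reaction rate $g\ge0$ is jointly measurable and locally bounded in $x$, and $\Pm(g(0)>0)>0$. It satisfies $g(x+y,\omega)=g(x,\pi_y\omega)$, where $\{\pi_y\}_{y\in\Rm^d}$ is a measurable, measure-preserving and ergodic group action on a probability space $(\Omega,\mathcal F,\Pm)$. Nothing else is assumed about $g$. It may vanish on arbitrarily large sets, and it need not have any finite moment.

Initial data take values in $[0,1]$. Since $g$ may be unbounded, the solution of the Cauchy problem will mean the smallest non-negative one. This is the increasing limit, as $K\to\infty$, of the solutions in the balls $B_K=B_K(0)$ with zero boundary values. For bounded $g$ it is the usual solution. We call a solution a \emph{flame} if its initial datum has compact support and $w(t,\cdot)\to1$ locally uniformly as $t\to\infty$. In all the results below, a compactly supported datum which exceeds a given $h_1>\theta_0$ on $B_L$ produces a flame once $L\ge L(h_1,\omega)$; see Lemma~\ref{lem:flame}.

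We ask whether flames spread at a deterministic rate, and which feature of the medium sets this rate.

The first question was answered by Kanel~\cite{Kanel} for uniform media on the line, and by Weinberger~\cite{Wein} for periodic media. For KPP reactions, random media can be treated by linearization, following G\"artner and Freidlin~\cite{GF}. For ignition reactions, Nolen and Ryzhik~\cite[Theorem~1.1]{NR} proved that deterministic speeds exist if $d=1$ and
\begin{equation}\label{unif}
0<g^{min}\le g(x,\omega)\le g^{max}<\infty .
\end{equation}
Zlato\v s~\cite{Z1} extended this to cylinders and to more general reactions. Lin and Zlato\v s~\cite{LZ} obtained a deterministic limit shape for $d\le3$. In the same dimensions, Zhang and Zlato\v s~\cite{ZZ} proved homogenization for media with a finite range of dependence; their results for $d\ge4$ are conditional. All four papers assume that the reaction is bounded and lies above a fixed homogeneous one, and they rely on control of the width of the interface. The width need not stay bounded when $g$ vanishes on large sets. For $d\ge4$ it can be unbounded even for reactions lying between two homogeneous ignition reactions~\cite{Z2}. Our aim is to remove both inequalities in (\ref{unif}), as well as the restriction on the dimension.

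\subsection*{Spreading rates in one dimension}

For $d=1$, define $\ell(x)=\ell(x,\omega)\in(0,\infty)$ by
\begin{equation}\label{elldef}
\ell(x)\int_{x-\ell(x)}^{x+\ell(x)}g(y,\omega)\,dy=1 .
\end{equation}
This is Otelbaev's function from the spectral theory of Sturm--Liouville operators~\cite{MO}; see~\cite{Shen} for a version in several variables. For $x$ to the right of the support of the initial datum, the arrival time of a solution $w$ is
\begin{equation}\label{Tdef}
T(x)=\inf\{t>0:\ w(t,y)>\theta_0\hbox{ for some }y\ge x\}.
\end{equation}

\begin{thm}\label{thm:1d}
Let $d=1$. There are deterministic speeds $c_-^*\le0\le c_+^*$, and a constant $C$ depending only on $f_0$, such that
\begin{equation}\label{speed}
\frac1{C\,\Em[\ell(0)]}\le|c_\pm^*|\le\frac{C}{\Em[\ell(0)]},
\end{equation}
with $1/\infty=0$, and the following holds almost surely. For every flame $w$ and every $\eps>0$,
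\begin{equation}\label{limits}
\lim_{t\to\infty}\ \sup_{c\in[c_-^*+\eps,\,c_+^*-\eps]}(1-w(t,ct))=0,\qquad
\lim_{t\to\infty}\ \sup_{c\notin(c_-^*-\eps,\,c_+^*+\eps)}w(t,ct)=0,
\end{equation}
the supremum over an empty set being zero. Moreover, for all sufficiently large $x$,
\begin{equation}\label{twosided}
\frac1C\int_0^x\ell(y)\,dy\le T(x)\le C\int_0^x\ell(y)\,dy .
\end{equation}
\end{thm}

Thus the speeds are always finite, and they are non-zero if and only if $\Em[\ell(0)]<\infty$. In that case their ratio is bounded in terms of $f_0$ alone. When they vanish, (\ref{twosided}) gives the sub-ballistic rate. For example, let $g$ be the indicator of a stationary array of unit intervals separated by independent, identically distributed gaps $G_i$ with finite mean. The integral of $\ell$ over a gap and the next interval is comparable to $1+G_i^2$. Hence spreading is ballistic exactly when $\Em[G_i^2]<\infty$.

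\subsection*{The limit shape in higher dimensions}

In several dimensions the integral in (\ref{elldef}) has to be replaced by a quantity that accounts for capacity. Call a ball $B_r(y)$ \emph{lean} if the solution of
\begin{equation}\label{zdef}
\Delta z=gz\ \hbox{ in }B_r(y),\qquad z=1\ \hbox{ on }\partial B_r(y)
\end{equation}
satisfies $z(y)>1/2$. In other words, a Brownian particle started at the center and killed at rate $g$ is more likely than not to leave the ball alive. Let
\[
\rho(x,\omega)=\sup\{r:\ x\hbox{ belongs to a lean ball of radius }r\}.
\]
If $d=1$, then $\Em[\rho(0)]<\infty$ is equivalent to $\Em[\ell(0)]<\infty$ (Lemma~\ref{lem:R}). For $d\ge2$ we will assume that
\begin{equation}\label{F}
f_0\hbox{ is non-decreasing near }\theta_0,\quad\hbox{or}\quad \limsup_{s\downarrow0}\frac{f_0(\theta_0+s)}{s^2}=\infty .
\end{equation}
This excludes only those $f_0$ that both vanish to second order at $\theta_0$ and oscillate infinitely often there.

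\begin{thm}\label{thm:shape}
Let $d\ge2$, assume (\ref{F}), and suppose that $\Em[\rho(0)]<\infty$. There is a deterministic closed convex set $\mathcal S\subseteq\Rm^d$, with the origin in its interior, such that almost surely every flame $w$ satisfies
\[
\lim_{t\to\infty}\int_{B_L}|w(t,tv)-\chi_{\mathcal S}(v)|\,dv=0\qquad\hbox{for all }L>0 .
\]
\end{thm}

If $g$ is bounded, then so is $\mathcal S$, by comparison with exponential super-solutions. If $g\ge g^{min}>0$, then $\rho$ is bounded, so the theorem covers the media (\ref{unif}) in all dimensions. It also covers Poisson clouds of fuel particles in an inert background, however dilute:

\begin{corollary}\label{cor:frd}
Let $d\ge2$ and assume (\ref{F}). The conclusion of Theorem~\ref{thm:shape} holds for every $g$ with a finite range of dependence.
\end{corollary}

The convergence in Theorem~\ref{thm:shape} is in measure, as in the shape theorem of Cox and Durrett~\cite{CD} for first passage percolation without moment assumptions. We do not claim the uniform convergence that is proved in~\cite{LZ} for non-degenerate media with $d\le3$. Already in ergodic first passage percolation, uniform convergence needs more than a first moment~\cite{Boivin}. We also do not know whether (\ref{F}) can be dropped.

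\subsection*{Optimality of the moment condition}

On the line, $\Em[\rho(0)]=\infty$ simply forces the speeds to vanish. In higher dimensions they may fail to exist.

\begin{thm}\label{thm:counter}
Let $d\ge2$, and let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\psi(r)/r\to0$ as $r\to\infty$. There are a stationary ergodic $g$ with values in $\{0,1\}$ and $\Em[\psi(\rho(0))]<\infty$, a constant $c>0$, and deterministic times $t_k,t_k'\to\infty$, such that almost surely every flame satisfies
\[
\lim_{k\to\infty}\ \sup_{|v|\ge\eps}w(t_k,t_kv)=0\ \hbox{ for all }\eps>0,\qquad
\lim_{k\to\infty}\ \inf_{|v|\le c}w(t_k',t_k'v)=1 .
\]
\end{thm}

As in~\cite{NR,Z1,LZ}, the subadditive ergodic theorem locates the region where $w$ is close to one. The main difficulty is to show that $w$ is small ahead of this region, with no bound on the width of the interface. For $d\ge2$ we prove that if a flame preheats the medium far ahead of itself, then preheating recurs on many separated scales. These contributions accumulate until they exceed $\theta_0$. The medium would then ignite before the flame arrives, which is a contradiction.

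Section~\ref{sec:pass} constructs the passage times and their time constant. Theorem~\ref{thm:1d} is proved in Section~\ref{sec:1d}, and Theorem~\ref{thm:shape} and Corollary~\ref{cor:frd} in Section~\ref{sec:shape}. Section~\ref{sec:counter} contains the proof of Theorem~\ref{thm:counter}.

Unless indicated otherwise, constants $C$ and $c$ depend only on $f_0$ and $d$. We write $L_0$ for the Lipschitz constant of $f_0$, and Brownian motion has generator $\Delta$. Whenever a solution is bounded from above by comparison in an unbounded region, the comparison is made for the approximating problems in $B_K$.

\section{Passage times}\label{sec:pass}

\subsection*{The local propagation estimate}

The value $z(y)$ in (\ref{zdef}) is continuous and non-increasing in $r$, and tends to one as $r\to0$. Hence there is $r_*(y)>0$ such that $B_r(y)$ is lean exactly when $r<r_*(y)$. Increasing $g$ decreases $r_*$. The following deterministic estimate replaces the lower bound in (\ref{unif}). It is proved at the end of this section.

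\begin{prop}\label{prop:local}
Let $\theta_0<h_1\le h_2<1$. There is $\eta=\eta(h_1,h_2)\in(0,1)$, independent of $g$, with the following property. If $r_*\le\eta r$ on $B_{8r}(x)$, and a solution $w$ satisfies $w(t_0,\cdot)\ge h_1$ on $B_r(x)$, then
\[
w\ge h_2\quad\hbox{on }[t_0+r^2,\infty)\times B_{3r}(x).
\]
\end{prop}

For $\Lambda\ge2$, set
\[
R_\Lambda(x)=\sup_{y\in\Rm^d}\big(\Lambda r_*(y)-|x-y|\big).
\]
This function is positive and stationary, and it is $1$-Lipschitz if it is finite at one point. The hypothesis on $r_*$ in Proposition~\ref{prop:local} holds whenever $\Lambda\ge9/\eta$ and $r\ge R_\Lambda(x)$.

\begin{lemma}\label{lem:R}
(i) We have $\rho\le R_2$, and $\Pm(R_\Lambda(0)>s)\le C_\Lambda\Pm(\rho(0)>s/\Lambda)$ for all $s>0$.

(ii) If $d=1$, then $\ell$ is $1$-Lipschitz and $\ell\le r_*\le8\ell$. Almost surely $\ell(y)=o(|y|)$ as $|y|\to\infty$, so that all $R_\Lambda$ are finite. Moreover, $\Em[\ell(0)]<\infty$ if and only if $\Em[\rho(0)]<\infty$.
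\end{lemma}

\begin{proof}
We use Wiener's maximal inequality~\cite{Wiener}: the probability that a stationary random set $A$ fills a proportion at least $p$ of some ball centered at the origin is at most $Cp^{-1}\Pm(0\in A)$.

(i) If $x$ lies in a lean ball $B_r(y)$, then $R_2(x)\ge2r-r$. If $R_\Lambda(0)>s$, there is a lean ball $B_r(y)$ with $\Lambda r>s+|y|$. On this ball $\rho>s/\Lambda$, and it is contained in $B_{(\Lambda+1)r}$. Now apply the maximal inequality.

(ii) The Lipschitz bound follows from (\ref{elldef}) by inclusion of intervals. We have
\[
1-z(y)=\frac12\int_{y-r}^{y+r}(r-|x-y|)g(x)z(x)\,dx .
\]
For $r<\ell(y)$ the right side is less than $1/2$, so $\ell\le r_*$. If $z(y)>1/2$, then convexity gives $z\ge1/4$ on $[y-r/2,y+r/2]$. Hence $r\int_{y-r/2}^{y+r/2}g<8$, which implies $r<8\ell(y)$.

By the ergodic theorem for $\min(g,1)$, the integral of $g$ over $B_{\eps|y|}(y)$ tends to infinity with $|y|$, for every $\eps>0$. Thus $\ell(y)=o(|y|)$. Finally, if $R_2(0)>s$, then $16\ell(y)>s+|y|$ for some $y$, and $\ell>s/32$ on $B_{\ell(y)/2}(y)$. The maximal inequality gives $\Em[R_2(0)]\le C\Em[\ell(0)]$. Since $\ell\le\rho\le R_2$, the last claim follows.
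\end{proof}

For the rest of this section, assume that $\rho(0)<\infty$ almost surely, so that all $R_\Lambda$ are finite. Fix
\[
h=\frac{1+\theta_0}2,\qquad\Lambda_0=\frac9{\eta(h,h)},\qquad R=R_{\Lambda_0}.
\]
Let $u^x$ be the solution with initial datum $h\chi_{B_{R(x)}(x)}$, and write $u=u^0$. By Proposition~\ref{prop:local}, $u(s,\cdot)\ge u(0,\cdot)$ for $s\ge R(0)^2$. Therefore $u$ is monotone in time up to a fixed lag:
\begin{equation}\label{lag}
u(t+s,\cdot)\ge u(t,\cdot)\qquad\hbox{for all }t\ge0,\ s\ge R(0)^2 .
\end{equation}

\begin{lemma}\label{lem:flame}
(i) Suppose that $w(t_0,\cdot)\ge h$ on $B_{R(x)}(x)$. Then $w\ge h$ on $[t_0+2r^2,\infty)\times B_r(x)$ for all $r\ge R(x)$. For each $h'<1$ there is $\Lambda=\Lambda(h')$ such that $w\ge h'$ on $[t_0+3r^2,\infty)\times B_r(x)$ for all $r\ge R_\Lambda(x)$.

(ii) A compactly supported datum which exceeds $h_1>\theta_0$ on $B_L$ produces a flame if $L\ge L(h_1,\omega)$.

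(iii) For every flame $w$ there is $t_w$ such that $u(t-t_w,\cdot)\le w(t,\cdot)\le u(t+t_w,\cdot)$ for all $t\ge t_w$.
\end{lemma}

\begin{proof}
For (i), apply Proposition~\ref{prop:local} successively with the radii $3^jR(x)\le r$. This takes time at most $9r^2/8$. One more application, with radius $r$, gives the second claim. Part (ii) follows from Proposition~\ref{prop:local} and (i).

The lower bound in (iii) holds because $w$ eventually exceeds $u(0,\cdot)$. For the upper bound, let $B$ be an open ball containing the support of $w(0,\cdot)$. By the strong maximum principle, there is $c_0<1$ such that $w\le c_0$ on $[0,1]\times\partial B$ and on $\{1\}\times B$. Choose $t_1$ with $u\ge c_0$ on $[t_1,\infty)\times\overline B$. Comparison outside $B$ gives $w(1,\cdot)\le u(1+t_1,\cdot)$ everywhere, and this ordering persists.
\end{proof}

By (iii), it is enough to prove the limits in all three theorems for the flame $u$.

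\subsection*{The time constant}

Define the passage time
\[
\tau(x,y)=\inf\{t\ge0:\ u^x\ge h\hbox{ on }[t,\infty)\times B_{R(y)}(y)\}.
\]
It is stationary, and $\tau(x,z)\le\tau(x,y)+\tau(y,z)$ by the comparison principle. We claim that for every polygonal path $\gamma$ from $x$ to $y$,
\begin{equation}\label{path}
\tau(x,y)\le R(y)^2+2\int_\gamma R .
\end{equation}
If $|x'-x|\le R(x)$, then $B_{R(x')}(x')\subset B_{3R(x)}(x)$, so $\tau(x,x')\le R(x)^2$. Walk along $\gamma$, making from each point $x_i$ a step of arclength $R(x_i)$. Since $R$ is $1$-Lipschitz, its integral over this step is at least $R(x_i)^2/2$. For the last, incomplete step, $R(x_n)^2$ is at most $R(y)^2$ plus twice the integral of $R$ over that step. This proves (\ref{path}), for any $g$ for which $R$ is finite. In particular,
\begin{equation}\label{short}
\max\{\tau(x,y),\tau(y,x)\}\le3(R(x)+|x-y|)^2 .
\end{equation}

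The term $R(y)^2$ need not be integrable, so we modify $\tau$. Fix a unit vector $e$. For integers $i<j$, let $\sigma(i,j)$ be the minimum, over integer chains $i=i_0<\dots<i_n=j$, of
\[
\sum_{k=0}^{n-1}\min\Big\{\tau(i_ke,i_{k+1}e)+R(i_ke)^2,\ \ 2\int_{i_k}^{i_{k+1}}R(se)\,ds\Big\},
\]
and let $\sigma(i,i)=0$. This family is stationary and subadditive, and
\begin{equation}\label{sigmatau}
\tau(ie,je)-R(je)^2\le\sigma(i,j)\le\tau(ie,je)+R(ie)^2 .
\end{equation}
To see the first inequality, apply (\ref{path}) to each maximal run of links on which the integral gives the minimum. The extra term $R^2$ at the end of the run is paid for by the next link, unless the run ends at $j$.

\begin{prop}\label{prop:mu}
Suppose that $\Em[\rho(0)]<\infty$. There is a deterministic, convex, positively $1$-homogeneous function $\mu:\Rm^d\to[0,\infty)$ such that for each unit vector $e$, almost surely,
\[
\lim_{s\to\infty}\frac{\tau(0,se)}s=\mu(e),\qquad\lim_{s\to\infty}\frac{R_\Lambda(se)^2}s=0\quad\hbox{for all }\Lambda .
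\]
In addition, $\sigma(0,n)/n\to\mu(e)$ almost surely and in $L^1(\Omega)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:R}, $R_\Lambda(0)$ is integrable. The sequence $R_\Lambda(ne)^2$ therefore has stationary integrable increments, and $R_\Lambda(ne)^2/n$ converges almost surely. It tends to zero in probability, so the limit is zero. The Lipschitz bound extends this to real $s$.

Kingman's theorem~\cite{Kingman} says that for a non-negative, stationary, subadditive family with $\Em[\sigma(0,1)]<\infty$, the ratio $\sigma(0,n)/n$ converges almost surely and in $L^1$. Here $\Em[\sigma(0,1)]\le2\Em[R(0)]$. By (\ref{short}) and (\ref{sigmatau}), $\tau(0,se)/s$ has the same limit. By (\ref{short}) again, $\tau(y,y+se)-\tau(0,se)=o(s)$ for every $y$. Thus the limit is invariant under all $\pi_y$, and it equals a constant $\mu(e)$. Extend $\mu$ by homogeneity. Passing to the limit in probability in
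\[
\tau(0,s(v+v'))\le\tau(0,sv)+\tau(sv,sv+sv')
\]
shows that $\mu$ is subadditive, hence convex.
\end{proof}

\subsection*{The proof of Proposition~\ref{prop:local}}

By translation and parabolic scaling, we may take $x=0$, $t_0=0$ and $r=1$. We first build a sub-solution that requires a bounded heat source, and then show that the medium supplies this source.

Fix $\theta_0<a_0<a_1<a_2<h_1$ and $h_2<h_3<1$. The function
\[
q(t,x)=e^{\lambda(1+3t-|x|)}-1,\qquad\lambda=2d+1,
\]
satisfies $q_t\le\Delta q$ for $|x|\ge1/2$, and $q>1$ for $|x|\le1/2+3t$. Choose a smooth $\Psi(t,q)\le h_3$ on $[0,2]\times\Rm$ such that
\begin{itemize}
\item $\Psi(t,q)=q$ for $q\le a_2$, and $\Psi(t,q)>a_2$ for $q>a_2$;
\item $\Psi(0,\cdot)\le h_1$;
\item for $q\ge1$, $\Psi$ does not depend on $q$, and it equals $h_3$ if also $t\ge1$.
\end{itemize}
Then $v=\Psi(t,q(t,x))$ is smooth on $Q=[0,2]\times\overline{B_8}$. It lies below $w$ on the parabolic boundary of $Q$, and equals $h_3$ on $[1,2]\times B_3$. The bounded function $m=(v_t-\Delta v)_+$ vanishes where $v<a_2$.

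Let $D=\{v>a_1\}$, and let $\phi\ge0$ solve
\[
\phi_t-\Delta\phi+g\chi_D\phi=m\quad\hbox{in }Q,
\]
with zero values on the parabolic boundary. We show that $M=\max_Q\phi$ is small. Suppose that $M>0$. By the maximum principle, $M$ is attained at a point $(t_*,y)$ with $t_*>0$ and $v(t_*,y)\ge a_2$; in particular $|y|<7$. There is $b\in(0,1)$, depending only on $v$, such that $[(t_*-b)_+,t_*]\times B_b(y)\subset D$. Take $\eta\le b/2$, and let $z$ solve (\ref{zdef}) in $B_\eta(y)$, so that $z(y)\le1/2$. Comparison in $[(t_*-b)_+,t_*]\times B_\eta(y)$ gives
\[
\phi(t,x)\le Mz(x)+\Big(\|m\|_\infty+\frac Mb\Big)\frac{\eta^2-|x-y|^2}{2d}+\frac{M(t_*-t)}b .
\]
Evaluating at $(t_*,y)$, we obtain $M\le2\|m\|_\infty\eta^2$.

Choose $\eta$ so small that this bound is less than each of $a_1-a_0$, $h_3-h_2$ and $\min_{[a_0,h_3]}f_0$. On $D$ we have $a_0\le v-\phi\le h_3$, and therefore
\[
(\partial_t-\Delta)(v-\phi)\le g\chi_D\phi\le gf_0(v-\phi)\quad\hbox{in }Q.
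\]
Hence $w\ge v-\phi\ge h_2$ on $[1,2]\times B_3$. Since $h_2\ge h_1$, we may repeat the argument starting at the times $1,2,\dots$. \qed

\section{Spreading in one dimension}\label{sec:1d}

In this section $d=1$. Theorem~\ref{thm:1d} rests on the next two propositions.

\begin{prop}\label{prop:T}
Almost surely, every flame satisfies (\ref{twosided}) for all sufficiently large $x$.
\end{prop}

\begin{prop}\label{prop:Tmu}
If $\Em[\ell(0)]<\infty$, then the arrival time of $u$ satisfies $T(x)/x\to\mu(1)$ almost surely as $x\to+\infty$.
\end{prop}

Given a flame $w$, choose $x_0$ strictly to the right of the support of its initial datum. We use (\ref{Tdef}) for $x>x_0$, and set $T(x)=0$ for $x\le x_0$. Then $T$ is finite and non-decreasing. For $x>x_0$, the function $w$ solves the heat equation in $(0,T(x))\times(x,\infty)$, so
\begin{equation}\label{ahead}
w(t,y)\le\theta_0e^{-(y-x)^2/4t}\qquad\hbox{for }y\ge x,\ 0<t\le T(x).
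\end{equation}
Moreover, $w(T(x),x)=\theta_0$. Otherwise $w(t,x)\le\theta_0$ would hold slightly beyond the time $T(x)$. Comparison with the constant $\theta_0$ on $(x,\infty)$ would then contradict (\ref{Tdef}).

\subsection*{The proof of Theorem~\ref{thm:1d}}

By reflection, it suffices to consider the positive half-line. If $\Em[\ell(0)]=\infty$, Proposition~\ref{prop:T} and the ergodic theorem give $T(x)/x\to\infty$, and we set $c_+^*=0$. Otherwise the two propositions show that $\mu(1)$ is comparable to $\Em[\ell(0)]$, and we set $c_+^*=1/\mu(1)$. This proves (\ref{speed}).

In both cases $T((c_+^*+\eps/2)t)\ge t$ for large $t$, and (\ref{ahead}) gives the second limit in (\ref{limits}) for $u$. Now let $c_+^*>0$ and $h'<1$. By Lemma~\ref{lem:flame}(i), $u(t,y)\ge h'$ as soon as $t>\tau(0,y)+3R_\Lambda(y)^2$. This threshold is locally bounded in $y$, and it equals $y/c_+^*+o(y)$ by Proposition~\ref{prop:mu}. The first limit in (\ref{limits}) follows. \qed

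\subsection*{The proof of Proposition~\ref{prop:T}}

Since $\int_0^x\ell\to\infty$, it is enough to prove both bounds up to additive constants independent of $x$.

\emph{The lower bound.} Choose $x_1$ so that $x-\ell(x)\ge x_0$ for $x\ge x_1$. We claim that there is $\kappa>0$, depending only on $f_0$, such that for each $x\ge x_1$ some integer $k\ge0$ satisfies
\begin{equation}\label{claim}
T(x)-T(x-2^kr)>s_k:=\kappa\,2^{3k/2}r^2,\qquad r=\ell(x).
\end{equation}
Suppose that this fails for all $k$. Let $Z_s$ be a Brownian motion with $Z_0=0$, and follow the backward path $(T(x)-s,x+Z_s)$ for $0\le s\le T(x)$. Stop it when $Z_s$ reaches a barrier, which is placed at $-r$ for $s\le s_1$, and at $-2^kr$ for $s_k<s\le s_{k+1}$, $k\ge1$.

For $s>s_k$ we have $T(x)-s<T(x-2^kr)$. Hence, before it is stopped, the path meets the set $\{w>\theta_0\}$ only when $s\le s_0$ and $-r<Z_s<0$. For the same reason, a path that is never stopped ends to the right of $x_0$, where the initial datum vanishes. It\^o's formula and (\ref{elldef}) now give
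\begin{align*}
\theta_0=w(T(x),x)&\le\sum_{k\ge0}\exp\Big(-\frac{4^kr^2}{4s_{k+1}}\Big)+\|f_0\|_\infty\int_0^{s_0}\frac{ds}{\sqrt{4\pi s}}\int_{x-r}^xg\\
&\le\sum_{k\ge0}\exp\Big(-\frac{2^{k/2}}{12\kappa}\Big)+\|f_0\|_\infty\sqrt\kappa .
\end{align*}
This is false for small $\kappa$, and the claim follows.

Fix $X>x_1$, and let $E_k$ be the set of $x\in[x_1,X]$ that satisfy (\ref{claim}) with a given $k$. Apply Vitali's covering lemma to the intervals $J_x=[x-2^k\ell(x),x]$, $x\in E_k$. We obtain a disjoint subfamily $\{I_i\}$ such that each $J_x$ meets some $I_i$ with $|J_x|\le2|I_i|$. The increment of $T$ over $I_i$ is at least $\kappa2^{-k/2}|I_i|^2$. Therefore
\[
\int_{E_k}\ell\le\sum_i5|I_i|\cdot2^{1-k}|I_i|\le\frac{10}\kappa\,2^{-k/2}\,T(X).
\]
Summation over $k$ gives $\int_{x_1}^X\ell\le CT(X)$.

\emph{The upper bound.} By Lemma~\ref{lem:flame}(iii), we may take $w=u$. Fix a large $x$, and replace $g$ by $\hat g=g+n\chi_{(x,\infty)}$, keeping the initial datum. This does not change the solution before the time $T(x)$. Marking the quantities associated with $\hat g$ by hats, we have $\hat R\le R$, and (\ref{path}) gives
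\[
T(x)\le\hat\tau(0,x)\le\hat R(x)^2+2\int_0^x\hat R .
\]
Also $\hat\ell(y)\le\min\{\ell(y),(x-y)_++n^{-1/2}\}$. Put $\Lambda=8\Lambda_0$, $r(y)=\min\{\ell(y),x-y\}$, and
\[
C_\omega=\sup_{y\in\Rm}(\Lambda\ell(y)-|y|)<\infty,\qquad P(z)=\sup_{0\le y\le x}(\Lambda r(y)-|z-y|)_+ .
\]
Lemma~\ref{lem:R}(ii) shows that $\hat R(z)\le\Lambda n^{-1/2}+(C_\omega-z)_++P(z)$ on $[0,x]$. As $P$ is $1$-Lipschitz, $P(x)^2\le2\int_x^\infty P$. Letting $n\to\infty$, we find that for $x>C_\omega$,
\[
T(x)\le C_\omega^2+2\int_\Rm P .
\]
If $P(z)>s>0$, then $\Lambda r(y)>s+|z-y|$ for some $y\in[0,x]$. The interval $[y,y+r(y)/2]$ lies within distance $(\Lambda+1)r(y)$ of $z$, and it is contained in $F_s=[0,x]\cap\{\ell>s/(2\Lambda)\}$. The Hardy--Littlewood maximal inequality gives $|\{P>s\}|\le C|F_s|$. Integrating in $s$, we get $\int_\Rm P\le C\int_0^x\ell$. \qed

\subsection*{The proof of Proposition~\ref{prop:Tmu}}

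Write $\mu=\mu(1)$. Since $T(x)\le\tau(0,x)$, we have $\limsup T(x)/x\le\mu$, and $\mu>0$ by Proposition~\ref{prop:T}. For the opposite bound, we find near every large $x$ a point that ignites soon after the interface reaches it.

Fix $\eps\in(0,1)$, let $K=40\mu/\eps$, and choose $G$ with $\Pm(\int_{-1}^1g>G)<1/4$. Suppose that $T(y)>1$ and
\begin{equation}\label{goody}
T(y)-T(y-s)\le Ks\ \hbox{ for all }s>0,\qquad\int_{y-1}^{y+1}g\le G .
\end{equation}
In the region $0<t<T(y)$, $z>y-(T(y)-t)/K$, we have $t<T(z)$. There $u$ is at most $\theta_0$, solves the heat equation, and has zero initial values. Hence
\[
u(t,z)\le\theta_0\exp\Big(-\frac{z-y}K-\frac{T(y)-t}{K^2}\Big)
\]
in this region. In particular, $u(T(y)-1,z)\le\theta_0e^{-1/K^2}$ for $z\ge y$. Let $\theta_0+a$ be the maximum of $u$ over the rectangle $[T(y)-1,T(y)]\times[y-1,y+1]$. Duhamel's formula in this rectangle gives, with an absolute constant $p>0$,
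\[
\theta_0=u(T(y),y)\le\theta_0+a-p\,\theta_0(1-e^{-1/K^2})+L_0Ga .
\]
Thus $a\ge a_0$, where $a_0\in(0,h-\theta_0)$ depends only on $K$, $G$ and $f_0$. By (\ref{lag}), there is $y'\in[y-1,y+1]$ with $u(t,y')\ge\theta_0+a_0$ for all $t\ge T(y)+R(0)^2$.

Now take $\Lambda=\max\{\Lambda_0,9/\eta(\theta_0+a_0/2,h)\}$, and choose $N$ with $\Pm(R_\Lambda(0)>N)<1/4$. Comparison with the heat equation on both sides of $y'$ shows that $u\ge\theta_0+a_0/2$ on $B_N(y)$ after a further time depending only on $N$, $a_0$ and $\theta_0$. If $R_\Lambda(y)\le N$, Proposition~\ref{prop:local} then gives
\begin{equation}\label{soon}
\tau(0,y)\le T(y)+R(0)^2+C(N,a_0).
\end{equation}

For large $x$ we have $T(x)\le2\mu x$. By Vitali's lemma, the first condition in (\ref{goody}) fails on a subset of $[0,x]$ of measure at most $5T(x)/K\le\eps x/4$. By the ergodic theorem, the second condition in (\ref{goody}) and the condition $R_\Lambda(y)\le N$ each fail on less than a quarter of $[(1-\eps)x,x]$. So (\ref{soon}) holds for some $y$ in this interval. Since $T(x)\ge T(y)$, we conclude that $\liminf T(x)/x\ge(1-\eps)\mu$. \qed

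\section{Spreading in higher dimensions}\label{sec:shape}

Assume (\ref{F}) and $\Em[\rho(0)]<\infty$, and let $\mathcal S=\{v:\mu(v)\le1\}$. The main step is to rule out preheating outside $t\mathcal S$, along one ray at a time.

\begin{prop}\label{prop:cold}
Let $e$ be a unit vector with $\mu(e)>0$, and let $1/\mu(e)<\alpha<\alpha'$. Then, almost surely,
\[
D:=\inf_{M\in\Nm}\ \limsup_{t\to\infty}\ \frac1t\int_{\alpha t}^{\alpha't}\ \inf_{B_M(se)}u(t,\cdot)\,ds=0 .
\]
\end{prop}

\subsection*{The proof of Theorem~\ref{thm:shape}}

The set $\mathcal S$ is closed and convex, contains a neighborhood of the origin, and has a boundary of measure zero. By Fubini's theorem, almost surely the limits in Proposition~\ref{prop:mu} hold for almost every $e$. Lemma~\ref{lem:flame}(i) then gives $u(t,tv)\to1$ for almost every $v\in\mathcal S$.

Outside $\mathcal S$, consider $\bar u(t,\cdot)=\exp(\sqrt t\,\Delta)u(t,\cdot)$. Since the reaction is non-negative, $u(t+\sqrt t,\cdot)\ge\bar u(t,\cdot)$. Also $|\nabla\bar u|\le Ct^{-1/4}$, so that
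\[
\bar u(t,se)\le\inf_{B_M(se)}u(t+\sqrt t,\cdot)+CMt^{-1/4}.
\]
By Proposition~\ref{prop:cold}, $\int_\alpha^{\alpha'}\bar u(t,tre)\,dr\to0$ almost surely. By Fubini's theorem, almost surely this holds for almost every $e$ with $\mu(e)>0$ and all rational $\alpha'>\alpha>1/\mu(e)$. Integration in polar coordinates shows that $\bar u(t,t\,\cdot)\to0$ in $L^1_{loc}(\Rm^d\setminus\mathcal S)$. The function $\bar u(t,t\,\cdot)$ is the convolution of $u(t,t\,\cdot)\ge0$ with a Gaussian whose width tends to zero. Hence $u(t,t\,\cdot)\to0$ in $L^1_{loc}(\Rm^d\setminus\mathcal S)$ as well. Since $0\le u\le1$, the theorem follows. \qed

\subsection*{Increments of the passage time}

Fix $e$ with $\mu:=\mu(e)>0$, and write $\Theta(s)=\tau(0,se)$. The upper density of a set $A\subset[0,\infty)$ is
\[
\dens A=\limsup_{S\to\infty}\frac{|A\cap[0,S]|}S .
\]
We call a function $a(s)$ \emph{tight} if $\dens\{a>n\}\to0$ as $n\to\infty$. If $F$ is a finite random variable, then $s\mapsto F(\pi_{se}\omega)$ is almost surely tight by Birkhoff's theorem. This does not require the flow $\pi_{se}$ to be ergodic.

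The next lemma says that from most points of the ray, the flame never gets far ahead of its average pace.

\begin{lemma}\label{lem:tight}
Let $0<\lambda<\mu$. Almost surely, the function
\[
a(s)=\sup_{s'\ge s}\big[\lambda(s'-s)-\Theta(s')+\Theta(s)\big]
\]
is tight.
\end{lemma}

\begin{proof}
Let $\beta=(\mu-\lambda)/2$. For $N\in\Nm$, the limit
\[
\eps_N=\lim_{J\to\infty}\frac1{JN}\sum_{i=0}^{J-1}|\sigma(iN,(i+1)N)-\mu N|
\]
exists almost surely, and $\Em[\eps_N]\to0$ by Proposition~\ref{prop:mu}. Thus $\inf_N\eps_N=0$ almost surely. Put
\[
\delta_i=\sigma(0,(i+1)N)-\sigma(0,iN)-\mu N .
\]
Subadditivity gives $\delta_i\le|\sigma(iN,(i+1)N)-\mu N|$, while $\sum_{i<J}\delta_i=o(J)$. Hence
\[
\limsup_{J\to\infty}\frac1J\sum_{i<J}|\delta_i|\le2N\eps_N .
\]

Call $j$ bad if $\sum_{j\le i<k}|\delta_i|>\beta N(k-j)$ for some $k>j$. Going from left to right, cover the bad integers in $[0,J)$ by disjoint intervals $[j,k)$ of this kind. If their total length is $L$, they lie in $[0,J+L)$. For any $q>2\eps_N/\beta$ and large $J$, it follows that $L\le q(J+L)$, so $L\le2qJ$ if $q\le1/2$. Therefore the bad integers have upper density at most $4\eps_N/\beta$.

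For $s\in[jN,(j+1)N)$, the bounds (\ref{short}) and (\ref{sigmatau}) give
\[
|\Theta(s)-\sigma(0,jN)|\le R(0)^2+4(R(se)+N)^2 .
\]
The random variable $Y_N=\sup_{r\ge0}[4(R(re)+N)^2-\beta r]$ is finite by Proposition~\ref{prop:mu}. If $j$ is not bad, then $\sigma(0,kN)-\sigma(0,jN)\ge(\lambda+\beta)N(k-j)$ for all $k\ge j$, and so
\[
a(s)\le2R(0)^2+2Y_N(\pi_{se}\omega)+\mu N .
\]
The right side is tight. Thus $\lim_{n\to\infty}\dens\{a>n\}\le4\eps_N/\beta$ for every $N$.
\end{proof}

\subsection*{The proof of Proposition~\ref{prop:cold}}

Lemma~\ref{lem:flame}(iii), applied to $u^y$, shows that $D(\pi_y\omega)=D(\omega)$. So $D$ is almost surely constant. Suppose that $D>0$, and choose $\eps\in(0,\theta_0)$ with $\eps(1+\alpha'-\alpha)<D$.

Let $u_K$ be the solution in $B_K$ with the same initial datum as $u$ and zero boundary values, extended by zero. For $t>0$, the functions $u_K$ increase to $u$ locally uniformly. Hence, for each $M\in\Nm$, there is a smallest integer $K_M(\omega)<\infty$ with the following property: for all $K\ge K_M$ there is a rational $t\in[M,K]$ such that
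\begin{equation}\label{warm}
\Big|\Big\{r\in[\alpha t,\alpha't]:\ \inf_{B_M(re)}u_K(t,\cdot)>\eps\Big\}\Big|>\eps t .
\end{equation}
Truncating such a random scale, and covering the line by the resulting intervals, is a device familiar from proofs of ergodic theorems; see~\cite{Steele}.

Fix $\lambda\in(1/\alpha,\mu)$. Fix also an $\omega$ for which $\Theta(s)\to\infty$ and all the functions $a(s)$, $R_\Lambda(se)$ and $K_M(\pi_{se}\omega)$ are tight. For $b\ge0$ and $M\in\Nm$, define
\[
A(b,M)=\big\{s\ge0:\ \Theta(s)>M,\ \ u\ge b\hbox{ on }[\Theta(s)-M,\infty)\times B_M(se)\big\}.
\]
We say that the level $b$ is \emph{attained} if $\inf_M\dens A(b,M)>0$. The level $0$ is attained, and so is every level below an attained one.

\emph{Step 1: no level $b>\theta_0$ is attained.} We may assume that $b\le h$. Let $\Lambda=\max\{\Lambda_0,9/\eta(b,h)\}$. If $s\in A(b,M)$ and $r=R_\Lambda(se)<\sqrt M$, then Proposition~\ref{prop:local} gives $\Theta(s)\le\Theta(s)-M+r^2<\Theta(s)$, which is absurd. So $A(b,M)\subset\{s:R_\Lambda(se)\ge\sqrt M\}$, and the upper density of this set tends to zero.

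\emph{Step 2: raising an attained level.} Let $\theta\in[\theta_0,h]$, $b\in[0,\theta)$ and $\kappa=1-b/\theta$. Suppose that
\begin{equation}\label{adm}
\kappa f_0(v)\le f_0(b+\kappa v)\qquad\hbox{for }0\le v\le\theta .
\end{equation}
We show that if $b$ is attained, then so is $b'=b+\kappa\eps$.

The function $\Phi(v)=\max\{v,b+\kappa v\}$ is convex and increasing, and equals $v$ for $v\ge\theta$. In particular, $\Phi(0)=b$, $\Phi(\eps)=b'$ and $\Phi(h)=h$. If $v$ solves (\ref{eq0}), then convexity and (\ref{adm}) give, in the weak sense,
\[
(\partial_t-\Delta)\Phi(v)\le g\,\Phi'(v)f_0(v)\le gf_0(\Phi(v)).
\]

Let $\gamma=\inf_M\dens A(b,M)>0$, and choose $n$ with $\dens\{a>n\}<\gamma/4$. Given $M\in\Nm$, take an integer $M'\ge M$ with
\[
(\lambda\alpha-1)M'\ge M+n+R(0)^2,
\]
and then an integer $K$ with $\dens\{s:K_{M'}(\pi_{se}\omega)>K\}<\gamma/4$. The set
\[
E=\{s\in A(b,K):\ a(s)\le n,\ K_{M'}(\pi_{se}\omega)\le K\}
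\]
has upper density at least $\gamma/2$.

Let $s\in E$. From the time $\Theta(s)$ on, $u\ge b$ on $B_K(se)$ and $u\ge h$ on $B_{R(se)}(se)$. The comparison principle in $B_K(se)$ therefore gives
\[
u(\Theta(s)+t,se+x,\omega)\ge\Phi\big(u_K(t,x,\pi_{se}\omega)\big),\qquad t>0,\ x\in B_K .
\]
Choose $t=t(s)\in[M',K]$ as in (\ref{warm}), for the radius $M'$ and the medium $\pi_{se}\omega$. Using (\ref{lag}), we find a set of points $s'\in[s+\alpha t,s+\alpha't]$, of measure greater than $\eps t$, for which
\[
u\ge b'\quad\hbox{on }[\Theta(s)+t+R(0)^2,\infty)\times B_M(s'e).
\]
The flame reaches these points much later. Indeed, $a(s)\le n$ implies
\[
\Theta(s')\ge\Theta(s)+\lambda\alpha t-n\ge\Theta(s)+t+R(0)^2+M .
\]
Hence all these points belong to $A(b',M)$.

We have shown that each $s\in E$ is the left endpoint of an interval, of length $\alpha't(s)\le\alpha'K$, in which $A(b',M)$ fills a proportion at least $\eps/\alpha'$. Vitali's covering lemma gives
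\[
\dens A(b',M)\ge\frac\eps{5\alpha'}\,\dens E\ge\frac{\eps\gamma}{10\alpha'} .
\]
This bound does not depend on $M$, so $b'$ is attained.

\emph{Step 3: crossing the ignition temperature.} For $\theta=\theta_0$, condition (\ref{adm}) is trivial, and Step~2 multiplies $\theta_0-b$ by $1-\eps/\theta_0$. Starting from $b=0$, we conclude that every $b<\theta_0$ is attained.

We now use (\ref{F}), for the only time. We claim that for some small $\delta>0$, condition (\ref{adm}) holds with $\theta=\theta_0+\delta$ and all $b\in[\theta_0-\delta,\theta_0)$. Only $v\in[\theta_0,\theta]$ needs to be considered. If $f_0$ is non-decreasing on $[\theta_0,\theta]$, the claim follows from $v\le b+\kappa v\le\theta$. In the second case of (\ref{F}), choose $\delta$ with $f_0(\theta)\ge4L_0\delta^2/\theta_0$. Since $\kappa\le2\delta/\theta_0$ and $b+\kappa v=\theta-\kappa(\theta-v)$, we have
\[
\kappa f_0(v)\le\frac{2L_0\delta^2}{\theta_0}\le f_0(\theta)-L_0\kappa\delta\le f_0(b+\kappa v).
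\]
This proves the claim.

For these values of $b$ we have $\kappa\ge\delta$. By Step~2, the level $b+\delta\eps$ is attained. It exceeds $\theta_0$ when $b$ is close to $\theta_0$, which contradicts Step~1. Hence $D=0$. \qed

\subsection*{The proof of Corollary~\ref{cor:frd}}

The following criterion will also be used in Section~\ref{sec:counter}.

\begin{lemma}\label{lem:density}
Let $a,p\in(0,1]$. There is $C_1=C_1(a,p,d)$ such that the following holds for $r\ge1$. If $\{g\ge a\}$ fills a proportion at least $p$ of $B_r(y')$ for every $y'\in B_{C_1r}(y)$, then $r_*(y)\le C_1r$.
\end{lemma}

\begin{proof}
In $B_{2r}(y')$, replace $g$ by the smaller function $a(2r)^{-2}\chi_{\{g\ge a\}}$. The corresponding solution $\tilde z$ of (\ref{zdef}) is at least $1/2$. The Green function of this ball with pole $y'$ is at least $cr^{2-d}$ on $B_r(y')$. Thus $\tilde z(y')\le1-c'$ with $c'=c'(a,p,d)>0$, and the same bound holds for the solution with potential $g$. Applying this $n$ times with the maximum principle, we see that the solution of (\ref{zdef}) in $B_{2nr}(y)$ satisfies $z(y)\le(1-c')^n$. Take $C_1=2n$, where $(1-c')^n\le1/2$.
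\end{proof}

Let $g$ have a finite range of dependence, and choose $a\in(0,1]$ with $p_0=\Pm(g(0)\ge a)>0$. In this paragraph constants may depend on the law of $g$. Split the unit lattice cubes into finitely many independent families. Hoeffding's inequality shows that $\{g\ge a\}$ fills a proportion at least $p_0/2$ of a given ball of radius $r/2$, except with probability $Ce^{-cr^d}$. There is a collection of such balls, whose cardinality does not depend on $r$, such that every $B_r(y')$ with $|y'|\le3C_1r$ contains one of them. Here $C_1$ corresponds to $p=2^{-d-1}p_0$. By Lemma~\ref{lem:density}, the origin lies in a lean ball with radius in $(C_1r,2C_1r]$ with probability at most $Ce^{-cr^d}$. Summing over $r=2^k$, we get $\Em[\rho(0)]<\infty$. \qed

\section{A medium without a spreading rate}\label{sec:counter}

We prove Theorem~\ref{thm:counter} by alternating inert walls and reactive roads on rapidly growing scales. Multiscale constructions of this kind have been used in first passage percolation~\cite{HM} and for Hamilton--Jacobi equations~\cite{Zil}.

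\subsection*{Construction of the medium}

Let $C_0\ge1$ be the dimensional constant specified below, and put $r_0=C_0/\eta(h,h)$. Choose integers $L_1,P_1,L_2,P_2,\dots$, each dividing the next, and set $a_0=1$ and $a_k=\sqrt{kL_k}$. Since $a_k/L_k=k/a_k$ and $\psi(r)=o(r)$, we can let the sequence grow so fast that $a_{k+1}\ge P_k^3$ and
\begin{equation}\label{scales}
\sum_{k\ge1}\frac{ka_k}{L_k}\le\frac18,\qquad\sum_{k\ge1}\frac{kL_k}{P_k}<\infty,\qquad\sum_{k\ge1}\psi(C_0a_k)\frac{a_k}{L_k}<\infty .
\end{equation}
Let $\Omega$ be the compact group of sequences $\omega_k\in\Rm^d/P_k\Zm^d$ with $\omega_{k+1}\equiv\omega_k$ modulo $P_k\Zm^d$, and let $\Pm$ be its Haar measure. The map $\pi_x$ adds $x$ to each $\omega_k$. The image of $\Rm^d$ is dense in $\Omega$, so this action is ergodic. Define the walls and the roads by
\begin{align*}
\mathcal W_k&=\{x:\ \dist(x_i+\omega_{k,i},L_k\Zm)\le a_k\hbox{ for some }i\},\\
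\mathcal H_k&=\{x:\ \dist(x_i+\omega_{k,i},P_k\Zm)\le9r_0\hbox{ for some }i\}.
\end{align*}
For a ball $B$ of radius $r$,
\begin{equation}\label{meet}
\Pm(B\cap\mathcal W_k\ne\emptyset)\le\frac{2d(r+a_k)}{L_k},\qquad\Pm(B\cap\mathcal H_k\ne\emptyset)\le\frac{2d(r+9r_0)}{P_k}.
\end{equation}
Thus, almost surely, every bounded set meets only finitely many sets of the list $\mathcal W_1,\mathcal H_1,\mathcal W_2,\mathcal H_2,\dots$. Put $g(x)=0$ if there is a last set of this list containing $x$ and that set is a wall. Put $g(x)=1$ otherwise.

The complement $F_k$ of $\mathcal W_1\cup\dots\cup\mathcal W_k$ is a product of $d$ subsets of the line. In any interval of length $8a_k$, the walls of order $k$ remove a proportion at most $1/4$, and those of order $j<k$ remove at most $4a_j/L_j$. So $F_k$ fills a proportion at least $4^{-d}$ of every coordinate cube of side $8a_k$. By Lemma~\ref{lem:density}, the potential $\chi_{F_k}$ has $r_*\le C_0a_k$ everywhere, with $C_0$ depending only on $d$. This fixes $C_0$. Consequently, for all $k\ge0$,
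\begin{equation}\label{rich}
r_*(y)\le C_0a_k\quad\hbox{unless $B_{C_0a_k}(y)$ meets $\mathcal W_j$ for some $j>k$.}
\end{equation}
If the origin lies in a lean ball of radius $r>C_0$, it follows that for some $j$ we have $r\le C_0a_j$ and $B_{2C_0a_j}$ meets $\mathcal W_j$. By (\ref{scales}) and (\ref{meet}), $\rho(0)$ is almost surely finite, so Lemma~\ref{lem:flame} applies, and
\[
\Em[\psi(\rho(0))]\le\psi(C_0)+C\sum_j\psi(C_0a_j)\frac{a_j}{L_j}<\infty .
\]

By (\ref{scales}), (\ref{meet}) and the Borel--Cantelli lemma, almost surely the following hold for all large $k$:
\begin{itemize}
\item[(a)] the cube $[-L_k,L_k]^d$ meets no road $\mathcal H_j$ with $j\ge k$;
\item[(b)] the ball $B_{2P_k^3}$ meets no wall $\mathcal W_j$ with $j>k$.
\end{itemize}

\subsection*{The slow times}

Let $t_k=a_k^2/|\log\theta_0|=kL_k/|\log\theta_0|$. For large $k$, the support of $u(0,\cdot)$ lies in one component $Q$ of the complement of $\mathcal W_k$, which is a cube of side $L_k-2a_k$. Let $d_Q(x)$ be the distance from $x$ to $Q$ in the maximum norm. By (a), $g=0$ where $0<d_Q\le2a_k$.

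Let $V$ solve the heat equation outside $Q$, with $V=1$ on $\partial Q$ and $V(0,\cdot)=0$. Comparison with a half-space gives $V\le\exp(-d_Q^2/4t)$. For $t\le t_k$, this is at most $\theta_0$ where $d_Q\ge2a_k$. Hence $V$ solves (\ref{eq0}) outside $Q$ up to the time $t_k$, and $u\le V$ there. Since $L_k/t_k\to0$, we obtain
\[
\sup_{t\le t_k}\ \sup_{|x|\ge\eps t_k}u(t,x)\to0\qquad\hbox{for every }\eps>0 .
\]
The same argument applies to any compactly supported datum. This proves the first limit in Theorem~\ref{thm:counter}.

\subsection*{The fast times}

Let $t_k'=P_k^3$, and let $\Gamma_k$ be the union of the central hyperplanes of the slabs forming $\mathcal H_k$. By (b), $g=1$ on $\mathcal H_k\cap B_{2t_k'}$. Hence $r_*\le C_0=\eta(h,h)r_0$ on $B_{8r_0}(x)$ for all $x\in\Gamma_k\cap B_{t_k'}$.

Let $x_k$ be a point of $\Gamma_k$ closest to the origin. For large $k$, Lemma~\ref{lem:flame}(i) gives $u\ge h$ on $B_{r_0}(x_k)$ for all $t\ge CP_k^2$. Because $d\ge2$, each $y\in\Gamma_k$ is joined to $x_k$ by a path in $\Gamma_k$ of length at most $C(|y|+P_k)$. Along such a path, Proposition~\ref{prop:local} advances the flame by $r_0$ in time $r_0^2$, as long as the path stays in $B_{t_k'}$. So there is $c\in(0,1/2)$ such that, for large $k$,
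\[
u\ge h\quad\hbox{on }[t_k'/2,\infty)\times(\Gamma_k\cap B_{2ct_k'}).
\]
The set $\Gamma_k$ divides space into cubes of side $P_k$. Comparison with the heat equation in each cube shows that $u\ge(\theta_0+h)/2$ on $B_{3ct_k'/2}$ after a further time $CP_k^2$.

By (b) and (\ref{rich}), $r_*\le C_0a_k=o(P_k)$ on $B_{t_k'}$. Given $h'\in(h,1)$, we may therefore apply Proposition~\ref{prop:local} with radius $P_k$ when $k$ is large. It gives $u\ge h'$ on $[3t_k'/4,\infty)\times B_{ct_k'}$. Together with Lemma~\ref{lem:flame}(iii), this proves the second limit in Theorem~\ref{thm:counter}. \qed

\end{document}
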